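\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Np}{\mathbb{N}^+}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\code}{\operatorname{code}}
\newcommand{\wz}{\mathsf{z}}
\newcommand{\wa}{\mathsf{a}}
\newcommand{\wb}{\mathsf{b}}
\newcommand{\wc}{\mathsf{c}}
\newcommand{\wdd}{\mathsf{d}}
\newcommand{\reach}{\rightsquigarrow}
\newcommand{\bL}{{\triangleleft}}
\newcommand{\bR}{{\triangleright}}

\title{Undecidable Problems for the Original Collatz Function \\[1ex]
\large (Merging Trajectories, Residue Classes, and First-Order Logic)}
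\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known undecidability results around the Collatz conjecture concern generalized Collatz functions, which are designed to run a given program. We prove undecidability for the $3x+1$ function itself. No algorithm decides whether three Collatz trajectories, each confined to prescribed residue classes, can merge. The first-order theory of the positive integers with the single relation ``the trajectory of $x$ contains $y$'' is undecidable, and so is the theory of the integers that reach $1$. Relative termination is undecidable for systems built from the rules of the Collatz rewriting system of Yolcu, Aaronson, and Heule and their inverses, with a labeled end marker. The proofs use the cycles through $-1$, $-5$, and $1$ to make three merging trajectories square a $3$-adic number, and use one squaring to check a Turing machine computation. The results hold whether or not the conjecture is true. They do not show that the conjecture is unprovable.
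\end{abstract}

\section{Introduction}

We write $\Np$ for the set of positive integers and work with the Collatz function in the form
\[
T(n)=\begin{cases} n/2 & \text{if $n$ is even,}\\ (3n+1)/2 & \text{if $n$ is odd.}\end{cases}
\]
The \emph{trajectory} of $n$ is the sequence $n,T(n),T^2(n),\dots$, and $n\reach m$ means that it contains $m$.

\begin{conjecture}[Collatz]
Every $n\in\Np$ satisfies $n\reach 1$.
\end{conjecture}

Yolcu, Aaronson, and Heule~\cite{YAH23} recast this statement as the termination of an 11-rule string rewriting system. They then proved weakenings of it by machine, for instance that a nonconvergent trajectory cannot avoid certain residue classes modulo $8$. Their work raises a basic question: can reasoning about Collatz trajectories be automated in principle, or does the function $T$ give rise to undecidable problems?

The theorems of Conway~\cite{Con72} and of Kurtz and Simon~\cite{KS07} are often cited in this connection. They store a program in the coefficients of a generalized Collatz function, so they say nothing about $T$. Lagarias~\cite{Lag10} gives reasons to doubt that $T$ can host a universal computer, while cautioning that such an encoding has not been ruled out. Cook, St\'erin, and Woods~\cite{CSW21} leave open to what extent computational structures occur in actual Collatz iterations.

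We show that arbitrary Turing machine computations occur in the Collatz graph, and that congruence conditions suffice to recognize them. Our results are as follows.
\begin{itemize}
\item From a Turing machine we construct three regular languages of parity sequences. The machine halts if and only if three trajectories that follow these languages arrive at the same number (Theorem~\ref{thm:simulation}).
\item It is undecidable whether three trajectories can merge while staying in prescribed residue classes (Theorem~\ref{thm:residues}). Some true statements of this form are therefore unprovable in ZFC, if ZFC is consistent (Corollary~\ref{cor:unprovable}).
\item The first-order theory of $(\Np,\reach)$ is undecidable, and it remains so when restricted to the numbers that reach $1$ (Theorem~\ref{thm:fo}). This language has no arithmetic operations. The Collatz conjecture is its sentence $\exists y\,\forall x\,(x\reach y)$.
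\item Relative termination, the step used in~\cite{YAH23} to remove rules, is undecidable for rewriting systems that only move forward and backward along edges of the Collatz graph under a finite control (Theorem~\ref{thm:rewriting}).
\end{itemize}
To our knowledge these are the first undecidability results for the dynamics of $T$ itself.

The main idea is to follow trajectories backward, which reads the $3$-adic digits of their endpoint. The cycles of $T$ through $-1$, $-5$, and $1$ take $2$, $3$, and $4$ steps for every two odd steps. These numbers are in arithmetic progression. As a result, three backward paths that shadow the three cycles end up reading numbers in geometric progression, and this lets us constrain both a number and its square. If the number is a monomial plus a string of data, then its square contains a shifted copy of the data. Comparing a string with a shifted copy of itself is enough to check a computation.

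\section{Preliminaries}

\subsection{Histories}

Let $\Z_3$ be the ring of $3$-adic integers. We write $O(3^n)$ for an unspecified element of $3^n\Z_3$. The maps
\[
F_0(y)=y/2,\qquad F_1(y)=(3y+1)/2
\]
send $\Z_3$ into itself. For a binary word $h=h_1\dots h_n$, let $F_h=F_{h_1}\circ\dots\circ F_{h_n}$, and let the \emph{weight} $\wt(h)$ be the number of $1$s in $h$. The map $F_h$ is affine with slope $3^{\wt(h)}/2^n$, so its image is the ball
\[
B_h=F_h(\Z_3)=F_h(1)+3^{\wt(h)}\Z_3 .
\]

\begin{definition}[History]
A number $x\in\Np$ \emph{has the history} $h=h_1\dots h_n$ if there are positive integers $x_0=x,x_1,\dots,x_n$ with $T(x_j)=x_{j-1}$ and $x_j\equiv h_j \pmod 2$ for $1\le j\le n$. We call $x_0,\dots,x_n$ a \emph{path} and its terms \emph{nodes}.
\end{definition}

A history thus lists the parities along a trajectory that arrives at $x$, with the most recent one first. For example, $6\mapsto3\mapsto5\mapsto8$ shows that $8$ has the history $110$. The next fact is well known (see~\cite{Wir98}).

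\begin{lemma}\label{lem:history}
A number $x\in\Np$ has the history $h$ if and only if $x\in B_h$.
\end{lemma}
\begin{proof}
If $x$ has the history $h$, then $x=F_h(x_n)$. Conversely, let $x=F_{h_1}(y)$ with $y\in B_{h_2\dots h_n}$. If $h_1=0$, then $y=2x$ is a positive even integer. If $h_1=1$, then $y=(2x-1)/3$ lies in $\Z_3$, so it is a positive odd integer. In both cases $T(y)=x$, and we continue by induction.
\end{proof}

\subsection{First-Order Languages}\label{sec:languages}

A language is \emph{first-order} if it is defined by a sentence that quantifies over the positions of a word and refers to their order and their letters. Such languages are effectively regular and effectively closed under concatenation~\cite{MP71}.

A set $\mathcal C$ of words of equal length is \emph{comma-free} if no member occurs in a concatenation of two members, except as its first or second half. In that case a word lies in $\mathcal C^+$ exactly when it begins with a member of $\mathcal C$ and every occurrence of a member is followed by another member or by the end of the word. The occurrences then mark the factorization. Hence replacing the letters of a first-order language by distinct words from a comma-free set gives a first-order language. In particular, $1^*$, $(01)^*$, and $(011)^*$ are first-order.

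\subsection{Sums of Powers of $3/4$}

Throughout, $\beta=3/4$. We need two facts about short sums of powers of $\beta$. Let
\[
\Lambda=\{\pm1,\ \pm2^{-4},\ \pm2^{-5},\ \pm2^{-8},\ \pm2^{-14},\ \pm1/7,\ \pm128/37\}.
\]

\begin{lemma}\label{lem:gap}
There is an integer $G\ge5$ with the following property. If $1\le r\le5$, $\lambda_1,\dots,\lambda_r\in\Lambda$, $p_1\le\dots\le p_r$, and $\sum_i\lambda_i\beta^{p_i}=O(3^{p_1+G})$, then some nonempty subsum is exactly zero.
\end{lemma}
\begin{proof}
We may assume $p_1=0$. Put $c_1=0$. Given $c_i$, choose $c_{i+1}\ge c_i$ to bound the $3$-adic valuations of the finitely many nonzero sums of $i$ terms with exponents in $[0,c_i]$. Take $G>c_6$ with $G\ge5$. Suppose that no initial subsum vanishes. If $i\le r$ and $p_i\le c_i$, then the first $i$ terms have a sum of valuation at most $c_{i+1}<G$. There must then be another term, and $p_{i+1}\le c_{i+1}$. By induction $r>5$, a contradiction.
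\end{proof}

We fix this absolute constant $G$. For integers $a,b$ define $\chi(\pm2^a3^b)=a+2b$. Multiplication by $\beta$ does not change $\chi$.

\begin{lemma}\label{lem:units}
If $x+y=w$, where $x,y,w$ are positive and of the form $2^a3^b$, then the unordered pair $\{\chi(w)-\chi(x),\,\chi(w)-\chi(y)\}$ is one of $\{1,1\}$, $\{1,2\}$, $\{0,2\}$, $\{1,4\}$.
\end{lemma}
\begin{proof}
After scaling, $x,y,w$ are pairwise coprime integers, so $x$ or $y$ equals $1$. By a classical theorem of Gersonides~\cite{Rib94}, the only powers of $2$ and of $3$ that differ by $1$ form the pairs $\{1,2\}$, $\{2,3\}$, $\{3,4\}$, $\{8,9\}$. The equation is therefore $1+1=2$, $1+2=3$, $1+3=4$, or $1+8=9$.
\end{proof}

\section{Computing with Merging Trajectories}

\subsection{Squaring with Three Cycles}

The cycles of $T$ on $\Z$ through $-1$, $-5$, and $1$ correspond to the identities
\[
F_1(y)+1=\tfrac32(y+1),\qquad F_{011}(y)+5=\tfrac98(y+5),\qquad F_{01}(y)-1=\tfrac34(y-1).
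\]
If parities are ignored, each of the three cycles can be mapped to the same rational number:
\begin{align*}
128\,F_{0011110}(y)&=49+81(y+1),\\
128\,F_{1000000}(y)&=49+3(y+5),\\
128\,F_{0011000}(y)&=49+9(y-1).
\end{align*}
A positive integer that is $3$-adically close to $49/128$ therefore has three histories that go around the three cycles many times. Define
\[
P_0=0011110\cdot1^*\cdot0,\qquad P_1=1000000\cdot(011)^*,\qquad P_2=0011000\cdot(01)^*\cdot1 .
\]
We call the starred part of $P_i$ its \emph{loop}.

\begin{lemma}[Squaring]\label{lem:square}
Let $w_0,w_1,w_2$ be words with $B_{w_0},B_{w_1}\subseteq1+9\Z_3$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item Some positive integer has a history in each of $P_0w_0$, $P_1w_1$, $P_2w_2$.
\item There are $u_0,u_1,u_2$ with $1+u_i\in B_{w_i}$ and
\begin{equation}\label{eq:square}
u_0+\tfrac92u_2+\tfrac32u_0u_2=u_1+\tfrac1{12}u_1^2 .
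\end{equation}
\end{enumerate}
If they hold, then there are $\pi_i\in P_i$, with arbitrarily long loops, such that the three histories $\pi_iw_i$ are shared by all positive integers in some class of units modulo a power of $3$.
\end{lemma}
\begin{proof}
For $1+u_i\in B_{w_i}$, the numbers
\[
X_0=1+u_0/3,\qquad X_1=1+u_1/6,\qquad X_2=1+3u_2/2
\]
are units of $\Z_3$, and \eqref{eq:square} says that $X_0X_2=X_1^2$. Let $\pi_i\in P_i$ repeat its loop $k_i$ times. By the identities above, the three numbers $128F_{\pi_i}(1+u_i)-49$ are
\begin{equation}\label{eq:three}
81\,(3/2)^{k_0+1}X_0,\qquad 18\,(9/8)^{k_1}X_1,\qquad 9\,(3/4)^{k_2}X_2 .
\end{equation}
Their valuations are $k_0+5$, $2k_1+2$, and $k_2+2$. Hence they are equal if and only if, for some $k\ge2$,
\begin{equation}\label{eq:theta}
(k_0,k_1,k_2)=(2k-3,\,k,\,2k),\qquad X_1=2^{-k-1}X_2,\qquad X_0=4^{-k-1}X_2 .
\end{equation}
Together with Lemma~\ref{lem:history}, this shows that (i) implies (ii).

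Assume (ii) and put $\theta=X_1/X_2$, so that $X_0=\theta^2X_2$. Since $2$ generates the units modulo every power of $3$, there are arbitrarily large $k$ with $2^{-k-1}$ arbitrarily close to $\theta$. Keep $u_2$, and change $u_0,u_1$ so that \eqref{eq:theta} holds. The balls $B_{w_i}$ are open, so for a good enough approximation we still have $1+u_i\in B_{w_i}$. The three balls $B_{\pi_iw_i}$ then have a common point, which is a unit by \eqref{eq:three}. Their intersection is the smallest of them, and Lemma~\ref{lem:history} applies.
\end{proof}

\begin{example}
The trajectories of $1234$, $19771$, and $17579$ all reach $587$, with histories in $P_0$, $P_1$, $P_2$ and $(k_0,k_1,k_2)=(1,2,4)$. Writing these starting values as $1+u_i$ gives $X_0=412$, $X_1=3296$, and $X_2=26368$. Indeed $412\cdot26368=3296^2$.
\end{example}

\subsection{Writing Digits in Base $3/4$}

When $u_2$ is $3$-adically small, \eqref{eq:square} says that $u_0$ is close to $u_1+u_1^2/12$. We now need words that can spell both sides of this relation. Write
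\[
F_w(1+u)=1+\delta(w)+\sigma(w)\,u .
\]
Direct calculation gives the following values.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lccccc}
\toprule
$w$ & $\wz=01$ & $\wa=00$ & $\wb=10$ & $\wc=0011$ & $\wdd=001110$\\
\midrule
$\delta(w)$ & $0$ & $-\beta$ & $1/4$ & $-1/8$ & $1/64$\\
$\sigma(w)$ & $\beta$ & $1/4$ & $\beta$ & $\beta^2$ & $\beta^3$\\
\bottomrule
\end{tabular}
\end{center}
The \emph{position} of a factor of a word is the weight of the prefix before it.

\begin{lemma}\label{lem:digits}
Let $w=\wz^m\wa\,w'$, where $w'$ is given as a concatenation of the factors $\wz,\wb,\wc,\wdd$. Then $1+u\in B_w$ if and only if
\[
u=-\beta^{m+1}+\frac1{16}\sum_{\wb}\beta^p-\frac1{32}\sum_{\wc}\beta^p+\frac1{256}\sum_{\wdd}\beta^p+O\bigl(3^{\wt(w)}\bigr),
\]
where each sum runs over the positions $p$ in $w$ of the indicated factors.
\end{lemma}
\begin{proof}
We have $\delta(vv')=\delta(v)+\sigma(v)\delta(v')$. The prefix before a factor of $w'$ at position $p$ has slope $\beta^p/4$.
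\end{proof}

These words fit together because, for any $\Phi$,
\begin{equation}\label{eq:expand}
\frac1{12}\Bigl(-\beta^{m+1}-\frac{\Phi}{32}\Bigr)^2=\frac{\beta^{2m+1}}{16}+\frac{\beta^m\Phi}{256}+\frac{\beta^{-1}\Phi^2}{2^{14}} .
\end{equation}
Thus $\wb$ spells the square of the digit $\wa$, and $\wdd$ spells a copy of a digit $\wc$ shifted by $m$.

We also use two \emph{markers}, $\mu_1=(\wb\wz)^G$ and $\mu_2=(\wb\wz\wz)^G$. Summing geometric series gives
\begin{equation}\label{eq:markers}
\delta(\mu_1)=\tfrac47\bigl(1-\beta^{2G}\bigr),\qquad \delta(\mu_2)=\tfrac{16}{37}\bigl(1-\beta^{3G}\bigr).
\end{equation}
The denominators $7$ and $37$ will prevent the markers from being mistaken for anything else.

\subsection{Encoding a Turing Machine}\label{sec:encoding}

Let $M$ be a deterministic Turing machine. It starts in a nonhalting state $q$ at the left end of a blank one-way infinite tape, and it never moves off that end. Let $\Gamma$ consist of the tape symbols, the head symbols (pairs of a state and a tape symbol), and a separator $\#$. Let $f\colon\Gamma^3\to\Gamma$ give the next content of a cell from the contents of its left neighbor, itself, and its right neighbor. We set $f(\cdot,\#,\cdot)=\#$ and treat $\#$ as a neighbor that carries no head. Identify $\Gamma$ with $\{1,\dots,g\}$.

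Let $K$ be the set of words $(s_1,t_1)\dots(s_n,t_n)$ over $\Gamma\times(\Gamma\cup\{0\})$ for which there is a $W$ with $3\le W<n$ such that:
\begin{enumerate}[label=(K\arabic*)]
\item $t_i=0$ if and only if $i\le W$;
\item $s_1=\#$, $s_2=(q,\text{blank})$, and $s_3,\dots,s_W$ are blank;
\item $s_i=f(t_{i-1},t_i,t_{i+1})$ for $W<i<n$, where $0$ is read as $\#$;
\item $s_{n-1}$ is a head symbol in the halting state.
\end{enumerate}
This language is first-order. Call a word of $K$ \emph{consistent} if $t_i=s_{i-W}$ for $W<i\le n$.

\begin{lemma}\label{lem:machine}
$M$ halts if and only if $K$ contains a consistent word. If $M$ halts, there is such a word for every sufficiently large $W$.
\end{lemma}
\begin{proof}
In a consistent word, $s_1\dots s_{n-1}$ lists successive rows of width $W$, each beginning with $\#$. The rows are the configurations of $M$ for as long as the head stays inside them. If the head moves onto a separator, it disappears for good. So (K4) implies that $M$ halts. Conversely, if $M$ halts and $W$ is large enough, list its configurations up to one symbol past the halting head.
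\end{proof}

A \emph{slot} is one of the words $\wz^G$, $\wc\wz^{G-2}$, $\wdd\wz^{G-3}$. Each has weight $G$ and length $2G$. Put $H=2g+2$. The \emph{block} $\code(s,t)$ consists of $H$ slots, numbered from $0$. Slots $0,2,\dots,2s-2$ begin with $\wc$, slots $1,3,\dots,2t-1$ begin with $\wdd$, and the others are $\wz^G$. We extend $\code$ to words by concatenation.

\begin{lemma}\label{lem:commafree}
The set of blocks is comma-free.
\end{lemma}
\begin{proof}
In a concatenation of slots, $00110$ occurs only at the start of a slot that begins with $\wc$. A misaligned occurrence of a block would therefore start at a slot numbered $2j>0$. It would contain slot $2g$, which is $\wz^G$, and two slots later a slot that begins with $\wc$. No block has this pattern in its even slots.
\end{proof}

Writing $\wz^{\ge r}$ for $\wz^r\wz^*$, define
\begin{align*}
L_0&=P_0\cdot\wz^{\ge G}\;\wa\;\wz^{\ge2G}\;\wb\;\wz^{\ge G}\;\code(K),\\
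L_1&=P_1\cdot\wz^{\ge G}\;\wa\;\wz^{\ge2G}\;\code\bigl((\Gamma\times\{0\})^+\bigr)\;\mu_1,\\
L_2&=P_2\cdot\wz^*\;\mu_2 .
\end{align*}
By Section~\ref{sec:languages} and Lemma~\ref{lem:commafree}, these languages are first-order. Defining sentences and automata for them can be computed from $M$.

\subsection{Correctness of the Encoding}

\begin{theorem}\label{thm:simulation}
$M$ halts if and only if some positive integer has a history in each of $L_0$, $L_1$, $L_2$. If $M$ halts, then infinitely many powers of $2$ have such histories.
\end{theorem}
\begin{proof}
Assume first that $M$ halts, and let $\kappa=(s_1,t_1)\dots(s_n,t_n)\in K$ be consistent. Put $m=(WH+1)G$. Choose $\ell\ge2m+2+G$ so large that $N=\ell+nHG$ is at most $2\ell-1$. Let
\begin{equation}\label{eq:witness}
\begin{aligned}
w_0&=\wz^m\,\wa\,\wz^{m+1}\,\wb\,\wz^{\ell-2m-2}\,\code(\kappa),\\
w_1&=\wz^m\,\wa\,\wz^{\ell-m}\,\code\bigl((s_1,0)\dots(s_n,0)\bigr)\,\mu_1,\\
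w_2&=\wz^N\mu_2 .
\end{aligned}
\end{equation}
Then $P_iw_i\subseteq L_i$ and $\wt(w_0)=N$. Let $C$ be the set of positions of $\wc$, which is the same in $w_0$ and $w_1$, and let $\Phi=\sum_{p\in C}\beta^p$.

Take any $u_1,u_2$ with $1+u_i\in B_{w_i}$, and solve \eqref{eq:square} for $u_0$. We have $u_1=-\beta^{m+1}-\Phi/32+O(3^N)$ and $u_2=O(3^N)$. Since $\beta^{-1}\Phi^2=O(3^{2\ell-1})$, equation \eqref{eq:expand} gives
\[
u_0=-\beta^{m+1}+\frac{\beta^{2m+1}}{16}-\frac{\Phi}{32}+\frac{\beta^m\Phi}{256}+O(3^N).
\]
Adding $m$ to a position moves it by $W$ blocks and one slot. As $\kappa$ is consistent, the elements of $C+m$ below $N$ are exactly the positions of $\wdd$ in $w_0$. So $1+u_0\in B_{w_0}$ by Lemma~\ref{lem:digits}. Lemma~\ref{lem:square} now gives a class of units modulo a power of $3$ whose members have the three histories. Every such class contains infinitely many powers of $2$.

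For the converse, assume that some positive integer has the three histories. Remove the prefixes in $P_i$ to obtain words $w_0,w_1,w_2$. Lemma~\ref{lem:square} gives $u_0,u_1,u_2$ that satisfy \eqref{eq:square}. We name the parameters of the three words as follows.
\begin{itemize}
\item The word $w_0$ has weight $N$ and ends with $\code(\kappa)$, where $\kappa\in K$. It has $\wa$ at position $m_0$ and $\wb$ at position $b$. The sets of positions of $\wc$ and $\wdd$ in it are $C_0$ and $D_0$.
\item The word $w_1$ has $\wa$ at position $m$ and $\mu_1$ at position $r_1$. The set of positions of $\wc$ in it is $C_1$, and $\ell=\min C_1$. Note that $m\ge G$ and $\ell\ge m+2G$.
\item The word $w_2$ has $\mu_2$ at position $r_2-2$.
\end{itemize}
Consider the following sums, which we call \emph{groups}:
\begin{align*}
S_0&=-\beta^{m_0+1}+\frac{\beta^b}{16}-\sum_{p\in C_0}\frac{\beta^p}{32}+\sum_{p\in D_0}\frac{\beta^p}{256}, & S_3&=\frac{\beta^{2\ell-1}}{2^{14}},\\
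S_1&=-\beta^{m+1}-\sum_{p\in C_1}\frac{\beta^p}{32}+\frac{\beta^{r_1}}{7}, & S_4&=\frac{128}{37}\beta^{r_2},\\
S_2&=\frac{\beta^{2m+1}}{16}+\sum_{p\in C_1}\frac{\beta^{p+m}}{256}.
\end{align*}
Within each group, any two exponents differ by at least $G$. Lemma~\ref{lem:digits} and equations \eqref{eq:expand} and \eqref{eq:markers} give
\begin{align*}
u_0&=S_0+O(3^N), & \tfrac92u_2+\tfrac32u_0u_2&=S_4+O(3^{r_2+G}),\\
u_1&=S_1+O(3^{r_1+G}), & \tfrac1{12}u_1^2&=S_2+S_3+O(3^{r_1+G})+O(3^{2\ell-1+G}).
\end{align*}
So \eqref{eq:square} implies
\begin{equation}\label{eq:terms}
S_0+S_4=S_1+S_2+S_3+O(3^E),\qquad E=\min\{N,\ r_1+G,\ r_2+G,\ 2\ell-1+G\}.
\end{equation}
Call a term of \eqref{eq:terms} \emph{matched} if the other side has a term with the same coefficient and the same exponent. On each side, a given coefficient occurs in only one group, so matched terms cancel in pairs.

\begin{claim}\label{claim:matched}
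Every term with exponent at most $N-G$ is matched.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:matched}]
Suppose not, and let $p\le N-G$ be the least exponent of an unmatched term. The two marker terms and $S_3$ are always unmatched, so $E\ge p+G$. Consider the unmatched terms with exponents in $[p,p+G)$. There is at most one from each group, and their signed sum is $O(3^{p+G})$. By Lemma~\ref{lem:gap}, a nonempty subsum $\Sigma$ is zero.

Only one term has $7$ in its denominator, and only one has $37$. So $\Sigma$ contains neither marker term. The other coefficients $-1$, $2^{-4}$, $-2^{-5}$, $2^{-8}$, $2^{-14}$ have distinct values of $\chi$. Two terms can therefore cancel only if they have the same coefficient and the same exponent and lie on opposite sides, in which case they are matched. Hence $\Sigma$ has at least three terms. There are two cases.

\emph{Case 1: $\Sigma$ contains $S_3$.} Then $p>2\ell-1-G\ge\ell+m$. So the terms on the right with exponents $m+1$, $2m+1$, $\ell$, and $\ell+m$ are matched. This accounts for all terms with coefficient $-1$ or $2^{-4}$, and it shows that $\ell\in C_0$ and $\ell+m\in D_0$. In the code, $\wc$ occupies only even slots and $\wdd$ only odd slots. It follows that
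\[
C_0\cup C_1\subseteq\ell+2G\Z,\qquad D_0\cup(C_1+m)\subseteq\ell+G+2G\Z .
\]
The interval $[p,p+G)$ contains just one element of $\ell+G\Z$. At this exponent, only one of the coefficients $-2^{-5}$ and $2^{-8}$ can occur, and if it occurs on both sides then it is matched. So $\Sigma$ has at most two terms, a contradiction.

\emph{Case 2: $\Sigma$ does not contain $S_3$.} Then $\tau_0=\tau_1+\tau_2$ for unmatched terms $\tau_i$ of $S_i$. Every exponent in $S_2$ is at least $(m+1)+G$, so $\tau_1\ne-\beta^{m+1}$. Thus $\tau_1<0$ with $\chi(\tau_1)=-5$, and $\tau_2>0$ with $\chi(\tau_2)\in\{-4,-8\}$.

If $\tau_0<0$, then $|\tau_0|+\tau_2=|\tau_1|$. Here $\chi(\tau_1)-\chi(\tau_2)$ is $-1$ or $3$, which contradicts Lemma~\ref{lem:units}.

If $\tau_0>0$, then $\tau_0+|\tau_1|=\tau_2$ and $\chi(\tau_0)\in\{-4,-8\}$. Lemma~\ref{lem:units} forces $\chi(\tau_2)=-4$ and $\chi(\tau_0)=-8$. So $\tau_2=\beta^{2m+1}/16$, and the exponent of $\tau_0$ lies in $D_0$. That exponent is at least $b+G$, so $b<p$ and $\beta^b/16$ is matched. It can only be matched with $\tau_2$, a contradiction.
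\end{proof}

All elements of $C_0\cup D_0$ are at most $N-G$. Claim~\ref{claim:matched} therefore gives $C_0=C_1\cap[0,N-G]$ and
\[
D_0=(C_1+m)\cap[0,N-G]=(C_0+m)\cap[0,N-G].
\]
Let $W$ be the width of $\kappa$, as in (K1). Comparing the least elements of $C_0$ and $D_0$ gives $m=(WH+1)G$. So for $i>W$, block $i$ has as many factors $\wdd$ as block $i-W$ has factors $\wc$. This means $t_i=s_{i-W}$. Hence $\kappa$ is consistent, and $M$ halts by Lemma~\ref{lem:machine}.
\end{proof}

\section{Undecidable Problems}

We keep the machine $M$ and the languages $L_0,L_1,L_2$ throughout this section.

\subsection{Trajectories in Residue Classes}

Whether one trajectory can travel between two residue classes while avoiding others is decidable. For even $Q$, every finite path in the transition graph of $T$ modulo $Q$ is realized by an integer, so a graph search answers the question. The situation changes when three trajectories are required to meet.

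\begin{definition}[Merging problem]
An instance consists of a modulus $Q$ and sets of residue classes $Z$, $I_0,I_1,I_2$, $R_0,R_1,R_2$ modulo $Q$. It asks for positive integers $x\in Z$ and $n_i\in I_i$ and $t_i\ge1$, for $i=0,1,2$, such that
\[
T^{t_i}(n_i)=x\qquad\text{and}\qquad T^j(n_i)\in R_i\quad\text{for } 0\le j<t_i .
\]
\end{definition}

\begin{theorem}\label{thm:residues}
The merging problem is undecidable. More precisely, the set of solvable instances is $\Sigma^0_1$-complete.
\end{theorem}
\begin{proof}
Solvable instances can be enumerated by search. For hardness, we show that congruences can track the minimal deterministic automaton $\mathcal A_i$ of $L_i$.

Call the runs of $\wz$ displayed in the definition of $L_i$ its \emph{gaps}, counting the loop of $P_2$ as the first gap of $L_2$. Then $L_0$ has three gaps, and $L_1$ and $L_2$ have two each. Put $\lambda=HG$, $J=100\lambda$, and $(q_0,q_1,q_2)=(7,5,11)$. A path $x_0,\dots,x_n$ with history $h\in L_i$ is \emph{$i$-legal} if:
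\begin{enumerate}[label=(\alph*)]
\item $3x_0\equiv-1\pmod{2^{J+1}}$;
\item the loop and each gap have at least $J$ repetitions;
\item the node at the start of the first gap is $1$ modulo $q_i$.
\end{enumerate}

\begin{claim}\label{claim:state}
Over all nodes $x_j$ of all $i$-legal paths, the state of $\mathcal A_i$ after reading $h_1\dots h_j$ is a function $\psi$ of the residue of $x_j$ modulo $2^Jq_i$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:state}]
The residue of $x_j$ modulo $2^J$ determines the parities of $T^{J-1}(x_j),\dots,T(x_j),x_j$. By (a), these are the last $J$ letters of $0^{J-1}1\,h_1\dots h_j$. We call them the \emph{window}. The window and the residue of $x_j$ modulo $q_i$ determine the residues of all these iterates modulo $q_i$. Since $\mathcal A_i$ is deterministic, it is enough to identify its state at one point of the window. We use the first case below that applies.
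\begin{enumerate}[label=(\roman*)]
\item The window begins with eight $0$s. No word of $L_i$ contains eight consecutive $0$s, so the first $1$ of the window marks $x_0$. The state there is the initial state.
\item The window contains $1^\lambda$ (if $i=0$) or $(011)^\lambda$ (if $i=1$). This factor occurs only in the loop, and the state after it is always the same.
\item The window contains $\wz^\lambda$. This factor occurs only inside a gap, aligned with its copies of $\wz$. As $\lambda\ge2G$, the state after it depends only on which gap this is. Write the node there as $1+u$. Passing a copy of $\wz$ divides $u$ by $\beta$, so (c) gives $u\equiv0\pmod{q_i}$ throughout the first gap. For $i=1,2$ we have $u\not\equiv0$ in the second gap, because $\delta(\wa)=-3/4$ and $\delta(1)=1$ are nonzero modulo $q_i$. For $i=0$ we have $\beta\equiv-1\pmod7$. The values of $\delta$ and $\sigma$ for $\wa$ and $\wb$ then give $u\equiv\pm3$ in the second gap and $u\equiv\pm1$ or $\pm2$ in the third. So the gap is determined.
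\item Otherwise, by (b) and the choice of $J$, the window contains four consecutive blocks of the code, and by Lemma~\ref{lem:commafree} their boundaries are determined. The conditions (K1)--(K4) are local, so the state after these blocks depends only on the last two of them.\qedhere
\end{enumerate}
\end{proof}

Let $Q=385\cdot2^{J+1}$, and let $Z$ be the set of numbers satisfying (a). Let $R_i$ consist of the classes modulo $2^{J+1}q_i$ that contain a node $x_j$, $j\ge1$, of an $i$-legal path. Define $I_i$ in the same way from the last nodes of these paths. We regard both as sets of classes modulo $Q$.

These sets are computable. The histories satisfying (b) form a regular language. The residue of $x_j$ modulo $2^{J+1}q_i$ is determined by that of $x_{j-1}$ and by $h_j$. By Lemma~\ref{lem:history} and the Chinese remainder theorem, every history occurs with every initial residue modulo $2^{J+1}q_i$. So a search in a finite graph finds $R_i$ and $I_i$.

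Suppose that $M$ halts. In \eqref{eq:witness} we may take $W$ and $\ell$ as large as we like, and Lemma~\ref{lem:square} provides long loops, so (b) holds. Having the three histories is a congruence condition on $x$ modulo a power of $3$. Conditions (a) and (c) are congruence conditions on $x$ modulo $2^{J+1}$, $7$, $5$, and $11$. All of them can be met at once, and the three legal paths solve the instance.

Conversely, suppose that the instance has a solution, and let $x=x_0,x_1,\dots,x_n=n_i$ be its $i$th path, with history $h$. For each $j\ge1$, choose a noninitial node $x'$ of an $i$-legal path with $x'\equiv x_j\pmod{2^{J+1}q_i}$. Then $x'$ has parity $h_j$, and $T(x')\equiv x_{j-1}\pmod{2^Jq_i}$. By Claim~\ref{claim:state}, $\mathcal A_i$ moves from $\psi(x_{j-1})$ to $\psi(x_j)$ on the letter $h_j$. The state $\psi(x_0)$ is initial by case (i), and $\psi(x_n)$ is accepting because $x_n\in I_i$. So $h\in L_i$ for each $i$, and $M$ halts by Theorem~\ref{thm:simulation}.
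\end{proof}

\begin{corollary}\label{cor:unprovable}
Every consistent, computably axiomatized theory that interprets Peano arithmetic fails to prove some true statement of the form ``this instance of the merging problem has no solution''.
\end{corollary}
\begin{proof}
Such a theory proves that each solvable instance is solvable. If it also refuted each unsolvable instance, a search through its proofs would decide the merging problem.
\end{proof}

The corollary applies to ZFC, and to ZFC with the Collatz conjecture as an extra axiom, provided that these theories are consistent.

\subsection{The First-Order Theory of Reachability}

The function $T$ is definable in Presburger arithmetic, so first-order statements about single steps are decidable. We show that statements about reachability are not, even when the language contains nothing else.

Call $x$ \emph{aperiodic} if there is no $y\ne x$ with $x\reach y\reach x$. Since $T$ has no positive fixed point, this says that $x$ lies on no cycle. If $x$ is aperiodic and $y\reach x$, then $y$ is aperiodic, and the numbers $v$ with $y\reach v\reach x$ are exactly those on the path between them. The \emph{children} of an aperiodic $x$, meaning its preimages under $T$, are therefore definable from $\reach$. They are $2x$ and, if $x\equiv2\pmod3$, also $(2x-1)/3$. What remains is to tell the two children apart.

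\begin{lemma}\label{lem:parity}
There is a first-order formula in the language $\{\reach\}$ that defines the parity of $y$ whenever $T(y)$ is aperiodic. Its truth value depends only on the numbers connected to $y$ in the Collatz graph.
\end{lemma}
\begin{proof}
All numbers in this proof are aperiodic. We have $n\equiv2\pmod3$ if and only if $n$ has two children. We have $n\equiv1\pmod3$ if and only if $n$ has a single child and that child has two. So residues modulo $3$ are definable.

Next we show by induction on $r$ that the residue modulo $3^r$ of a number prime to $3$ is definable. Suppose that $n\equiv2\pmod3$ and that neither child of $n$ is divisible by $3$. By induction we know the unordered pair of residues of the children modulo $3^r$. We also know that one of them is the residue of $2n$. The other is then the residue of $(2n-1)/3$, which gives $n$ modulo $3^{r+1}$. If instead a child of $n$ is divisible by $3$, then $n\equiv5\pmod9$ and the other child is $2n$. Its only child is $4n\equiv2\pmod9$, and the previous case applies to $4n$. Finally, if $n\equiv1\pmod3$, we pass to its only child $2n\equiv2\pmod3$.

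Now let $y$ be a child of $n$. If $n\not\equiv2\pmod3$, then $y$ is even. If $n\equiv5$ or $8\pmod9$, then $y$ is even exactly when $y\equiv1\pmod3$. This leaves $n\equiv2\pmod9$, where both children are $1$ modulo $3$.

Given such a child $y$, start at its only child $2y$, and keep passing to a child that is $2$ modulo $3$ for as long as there is one. Let $y^*$ be the last number reached. It is definable from $y$, since $\reach$ lets us quantify over the path. A step from $v$ is possible exactly when $9$ divides $v+1$, and it multiplies $v+1$ by $2/3$. So if $2y+1=3^\rho\omega$ with $3\nmid\omega$, then $y^*+1=3\cdot2^{\rho-1}\omega$.

The even child $y_0$ and the odd child $y_1$ satisfy $2y_0+1=4n+1=3(2y_1+1)$. Hence
\[
y_0^*+1=2(y_1^*+1).
\]
Both sides are divisible by $3$ exactly once, so the same relation with $y_0$ and $y_1$ exchanged fails modulo $27$. The residues of $y_0^*$ and $y_1^*$ modulo $27$ thus identify the even child.
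\end{proof}

\begin{theorem}\label{thm:fo}
The first-order theory of $(\Np,\reach)$ is undecidable. So is the first-order theory of its substructure $\{n : n\reach1\}$.
\end{theorem}
\begin{proof}
Let $x$ be aperiodic and $y\reach x$. The numbers $v\ne x$ with $y\reach v\reach x$ are the positions of a history of $x$. Their order is given by $\reach$, and their letters are given by Lemma~\ref{lem:parity}. Since each $L_i$ is first-order, we can compute a sentence $\varphi_M$ saying that some aperiodic $x$ has a history in each of $L_0,L_1,L_2$.

If $\varphi_M$ holds in either structure, then $M$ halts by Theorem~\ref{thm:simulation}. If $M$ halts, then a power of $2$ greater than $2$ has the three histories. It is aperiodic and reaches $1$, so $\varphi_M$ holds in both structures.
\end{proof}

Reachability is definable in monadic second-order logic, so the monadic second-order theory of the Collatz graph $(\Np,T)$ is undecidable as well.

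\subsection{Relative Termination}\label{sec:rewriting}

The rewriting system of~\cite{YAH23} acts on strings $\bL\,\xi\,\bR$, where $\xi$ is a word of binary digits $\mathtt f,\mathtt t$ and ternary digits $\mathtt0,\mathtt1,\mathtt2$. The value of such a string is found by starting from $1$ and applying, from left to right, the maps $2x$, $2x+1$, $3x$, $3x+1$, $3x+2$ of the five digits. Nine auxiliary rules, forming a set $\mathcal X$, preserve the value:
\[
\begin{array}{lll}
\mathtt{f0}\to\mathtt{0f}, & \mathtt{f1}\to\mathtt{0t}, & \mathtt{f2}\to\mathtt{1f},\\
\mathtt{t0}\to\mathtt{1t}, & \mathtt{t1}\to\mathtt{2f}, & \mathtt{t2}\to\mathtt{2t},\\
\bL\mathtt0\to\bL\mathtt t, & \bL\mathtt1\to\bL\mathtt{ff}, & \bL\mathtt2\to\bL\mathtt{ft}.
\end{array}
\]
Two dynamic rules, $\mathtt f\bR\to\bR$ and $\mathtt t\bR\to\mathtt2\bR$, apply $T$. The rules of $\mathcal X$ can eliminate the ternary digits one at a time, leftmost first. So $\mathcal X$ and its inverse $\mathcal X^{-1}$ connect any two strings of equal value.

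\begin{definition}[Walk system]
A \emph{walk system} consists of $\mathcal X\cup\mathcal X^{-1}$ and finitely many rules of the forms
\[
\mathtt f\bR_q\to\bR_{q'},\qquad \mathtt t\bR_q\to\mathtt2\bR_{q'},\qquad \bR_q\to\mathtt f\bR_{q'},\qquad \mathtt2\bR_q\to\mathtt t\bR_{q'},\qquad \bR_q\to\bR_{q'},
\]
where the end marker carries a label from a finite set.
\end{definition}

Every step of a walk system either keeps the value or moves along one edge of the Collatz graph. A rule \emph{terminates relative to} a system containing it if no rewrite sequence of the system uses that rule infinitely often.

\begin{theorem}\label{thm:rewriting}
It is undecidable whether a given rule of a given walk system terminates relative to that system.
\end{theorem}
\begin{proof}
For each $i$, take an automaton for $L_i$ and realize its transitions on $0$ and $1$ by rules of the third and fourth forms. Take also an automaton for the reversal of $L_i$ and realize its transitions by rules of the first and second forms. Join the six automata by relabeling rules, so that the system goes backward along $L_0$, forward along $L_0$, and then does the same for $L_1$ and $L_2$. Close the cycle with a single relabeling rule $\rho$.

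If $M$ halts, start from a power of $2$ greater than $2$ that has the three histories. All nodes of the three paths exceed $2$, so each has a string ending in the digit needed for the next step. We can walk out and back along each path and repeat this forever, using $\rho$ each time.

Conversely, suppose that $\rho$ is used infinitely often. No rule creates or removes a delimiter, so $\rho$ is used twice at the same end marker. Consider the maximal word of digits to the left of that marker. Every step that affects it is also possible with $\bL$ in front of it, so we may assume that it is preceded by $\bL$. Between the two uses of $\rho$, its value goes backward from some $x$ to some $y$ along a history $h\in L_0$. It then goes forward from $y$ to some $x'$ along the reversal of a history $h'\in L_0$.

Both $h$ and $h'$ record initial parts of the trajectory of $y$, so one is a suffix of the other. The first seven letters of a word of $L_i$ occur nowhere else in that word. Indeed, they contain $001111$, $1000000$, and $11000$ for $i=0,1,2$ respectively, and each of these occurs only once. Hence $h=h'$ and $x'=x$. The same argument applies to $L_1$ and $L_2$. So $x$ has all three histories, and $M$ halts.
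\end{proof}

\section{Related Work}

\paragraph{Generalized Collatz functions.} Conway~\cite{Con72} proved that iteration of functions that are affine on residue classes is undecidable. Ka\v{s}\v{c}\'ak~\cite{Kas92} gave a small universal function of this kind, and Kurtz and Simon~\cite{KS07} showed that the generalized Collatz problem is $\Pi^0_2$-complete. Conway~\cite{Con13} later argued that some very simple statements of Collatz type are probably unsettleable. The undecidability proofs choose the function to suit the computation. Here the function is $T$, and only the question about it varies.

\paragraph{Computation in the Collatz process.} Cook, St\'erin, and Woods~\cite{CSW21} showed that six tiles derived from the Collatz function can simulate Boolean circuits when they grow inside a maze supplied from outside. Our computations lie on genuine trajectories of positive integers. They are guessed and then checked by three trajectories together, so we do not claim that a single forward trajectory simulates a machine. The use of multiplication to superimpose a computation on a shifted copy of itself is familiar from Diophantine encodings such as that of Jones and Matijasevi\v{c}~\cite{JM84}.

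\paragraph{Parity vectors and residue classes.} The correspondence between parity sequences and residues modulo powers of $2$ goes back to Terras~\cite{Ter76}. The $3$-adic description of predecessors is developed by Wirsching~\cite{Wir98}. St\'erin~\cite{Ste20} studied the binary expansions of ancestors using regular languages. Residue classes that nonconvergent trajectories must meet were studied by Monks et al.~\cite{MMMM13} and in~\cite{YAH23}.

\paragraph{Logical theories.} Dhiman and Pandey~\cite{DP26} proved that $\reach$ is not definable in base-$3$ B\"uchi arithmetic. Their argument uses Cobham's theorem and does not embed computation. Hieronymi and Schulz~\cite{HS22} proved that Presburger arithmetic with predicates for the powers of $2$ and of $3$ is undecidable, and Karimov, Nieuwveld, and Ouaknine~\cite{KNO26} developed their method further. Theorem~\ref{thm:fo} differs in that neither addition nor the order of the integers is available.

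\section{Conclusions}

The Collatz function needs no generalization to produce undecidable problems. Three merging trajectories can check any computation, and this can be expressed with congruences, with first-order logic, or with rewriting. No automated method can settle all questions of any of these three kinds.

This does not decide the status of any particular conjecture. The Collatz conjecture, and the conjectures modulo $8$ in~\cite{YAH23}, concern the infinite future of one trajectory. Our instances concern finite pieces of three.

Several questions remain. The merging problem is decidable for one trajectory and undecidable for three, and we do not know what happens for two. Our method needs the third because, with two, the free factor $2^{-k-1}$ in \eqref{eq:theta} removes the constraint. We also do not know whether the theory of $(\Np,\reach)$ is as hard as true arithmetic. Finally, it would be interesting to know whether a deterministic finite automaton that walks on the Collatz graph can have an undecidable halting problem. Our construction does not give one, because we cannot rule out that its search for a history in $L_1$ runs forever.

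\end{document}
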